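\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref,cleveref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Paren}[1]{\left(#1\right)}

\title{On Expansion of Random Regular Graphs:\\ A Short Proof for Small Even Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Manurangsi recently proved that random regular graphs of degrees $4$, $6$ and $8$ have expansion at least $0.489$, $1.120$ and $1.813$ with high probability. We give a short, self-contained proof of this theorem with exactly the same constants. One convexity argument covers sets of all sizes and replaces the computer-assisted part of the original proof.
\end{abstract}

\section{Introduction}

For a graph $G$ on $n$ vertices and a vertex set $S$, let $e(S)$ be the number of edges with exactly one endpoint in $S$. The \emph{expansion} of $G$ is $\iota(G) := \min_{0 < |S| \leq n/2} e(S)/|S|$.

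The first-moment argument of Bollob\'as~\cite{Bol88} gives lower bounds on the expansion of a random $\Delta$-regular graph; for $\Delta = 4, 6, 8$ they are about $0.440$, $1.043$ and $1.716$. Amit and Linial~\cite{AL06} improved these slightly. Lampis~\cite{Lam12} gained more by counting only locally optimal sets, an approach later made rigorous by Daneshgar and Shojaedin (see the account in~\cite{Man26}). For these three degrees, the best bounds we know of are due to Manurangsi~\cite{Man26}, who also used vertex scores to choose among equally good sets.

\paragraph{Our Contributions.}
We give a simpler proof of the main theorem of~\cite{Man26}. Below, $\cP(n, \Delta)$ is the pairing model and $H_\Delta$ is the explicit function in~\eqref{eq:H}.

\begin{theorem}[\cite{Man26}] \label{thm:main}
For $\Delta \in \{4, 6, 8\}$, let $\nu^*_\Delta$ be the smallest positive solution of $H_\Delta(\nu/2) = 0$, so that $\nu^*_4 = 0.4894\dots$, $\nu^*_6 = 1.1205\dots$ and $\nu^*_8 = 1.8130\dots$. If $\nu < \nu^*_\Delta$ is fixed and $G \sim \cP(n, \Delta)$, then $\Pr[\iota(G) > \nu] \to 1$ as $n \to \infty$.
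\end{theorem}

The original proof first discards very sparse cuts and sets of at most $n/10$ vertices, using theorems from~\cite{Bol88} and~\cite{KW14}. It then optimizes over degree profiles. Bisections require a separate polynomial inequality for each degree, and the remaining set sizes are checked by computer on a $200 \times 200$ grid. Our proof uses none of these steps and no earlier expansion bound. The three degrees are treated together, and numerical values enter only in locating the root $\nu^*_\Delta$ (\Cref{tab:roots}).

\paragraph{Overview of Techniques.}
We keep the two combinatorial ideas of~\cite{Man26}: move single vertices across the cut, and break ties by a total score. For us the score of a vertex is just its label. The simplification comes from two observations.
\begin{itemize}
\item \emph{One Count for All Set Sizes:} In~\cite{Man26}, unbalanced cuts receive a sharper count than bisections, and the resulting gap is what the grid computation uses. We give up this gap and bound all cuts using one polynomial $B$. This leaves a single exponent $f(\alpha, \gamma)$ for sets with $\alpha n$ vertices and $\gamma n$ cut edges.
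\item \emph{Monotonicity and Convexity:} For fixed $\gamma$, the exponent decreases in $\alpha$, so only the line $\gamma = \nu^*_\Delta \alpha$ matters. On this line $f$ is convex. It vanishes at $\alpha = 0$ and, by the definition of $\nu^*_\Delta$, at $\alpha = 1/2$. Hence it is nonpositive in between.
\end{itemize}

\paragraph{Other Related Work.}
Gamarnik and Li~\cite{GL18} also restrict a first moment to locally optimal cuts, for the maximum cut problem. Kolesnik and Wormald~\cite{KW14} count sets of half-edges by evaluating a generating polynomial, as we do. For the unrestricted first moment, the second derivative along a line of constant expansion appears, for example, in~\cite[Section 3.1]{Jaf26}. The symmetrization in \Cref{lem:curvature} is the one from the standard proof of Chebyshev's sum inequality.

\section{Preliminaries}

Fix $\Delta \in \{4, 6, 8\}$, and put $m := \Delta/2$ and $K := m - 1$. Implied constants depend only on $\Delta$. We write $[n] := \{1, \dots, n\}$, with $[0] = \emptyset$. The entropy of a probability vector is $h(x_1, \dots, x_r) := -\sum_i x_i \ln x_i$, where $0 \ln 0 = 0$, and $h(x)$ abbreviates $h(x, 1-x)$. We use the standard bound $\binom{n}{k} \leq e^{n h(k/n)}$.

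\subsection{The Pairing Model and Cut Patterns}

In $\cP(n, \Delta)$, each vertex $v \in [n]$ has $\Delta$ \emph{half-edges}, and the edges are given by a uniformly random perfect matching of all $\Delta n$ half-edges. Loops and parallel edges are allowed.

A \emph{pattern} is a pair $(S, X)$, where $S \subseteq [n]$ and $X$ is a set of half-edges. It is a \emph{$(k, c)$-pattern} if $|S| = k$ and $X$ has exactly $c$ half-edges at vertices of $S$ and exactly $c$ at the other vertices. The pattern \emph{occurs} in $G$ if $X$ is precisely the set of half-edges of the edges leaving $S$. Whenever $k$ and $c$ are given, we write
\[
\alpha := k/n, \qquad \gamma := c/n, \qquad s := \gamma/\Delta.
\]

\begin{lemma} \label{lem:prob}
For $k \geq 1$, a given $(k, c)$-pattern occurs with probability $O(\sqrt{k}) \cdot e^{-mn \cdot h(\alpha - s,\, s,\, s,\, 1 - \alpha - s)}$.
\end{lemma}

\begin{proof}
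Let $M(j)$ be the number of perfect matchings of $j$ points. The probability equals
\[
\frac{c! \; M(\Delta k - c) \; M(\Delta(n-k) - c)}{M(\Delta n)}.
\]
For odd $j$ we have $M(j) = 0$. By Stirling's formula, $M(j) = \Theta((j/e)^{j/2})$ for even $j \geq 0$, and $c! = O(\sqrt{c+1}\,(c/e)^c)$. Substituting these and using $c \leq \Delta k$ gives the claim.
\end{proof}

\subsection{A Generating Polynomial}

Let $b_i := \binom{\Delta}{i}$ for $0 \leq i < m$, and let $b_m := \frac12 \binom{\Delta}{m}$. Define
\[
B(z) := \sum_{i=0}^m b_i z^i, \qquad L(y) := \inf_{z > 0} \big(\ln B(z) - y \ln z\big) \quad (0 \leq y < m).
\]
For $z > 0$, the distribution on $\{0, \dots, m\}$ with probabilities $b_i z^i / B(z)$ has mean $\mu(z) := zB'(z)/B(z)$ and variance $z\mu'(z) > 0$. So $\mu$ increases from $0$ to $m$, and for $y > 0$ the infimum is attained at the unique $z$ with $\mu(z) = y$. With this $z$,
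\begin{equation} \label{eq:L-derivatives}
L'(y) = -\ln z, \qquad L''(y) = -\frac{1}{z\mu'(z)}.
\end{equation}
Since $B(0) = 1$ and $\mu(z) = O(z)$, the function $L$ is also continuous at $0$, with $L(0) = 0$.

The function in \Cref{thm:main} is\footnote{In~\cite{Man26}, the last two terms are written as twice the maximum of $\sum_i y_i \ln(b_i/y_i)$ over $y_i \geq 0$ with $\sum_i y_i = 1/2$ and $\sum_i i y_i = \gamma$. The two forms agree. Indeed, put $\pi_i = 2y_i$ and choose $z$ with $\mu(z) = 2\gamma$. Jensen's inequality gives $\sum_i \pi_i \ln(b_i z^i/\pi_i) \leq \ln B(z)$, with equality at the feasible point $\pi_i = b_i z^i/B(z)$.}
\begin{equation} \label{eq:H}
H_\Delta(\gamma) := -m \ln \Delta + \gamma \ln \gamma + (m - \gamma)\ln(m - \gamma) + \ln 2 + L(2\gamma).
\end{equation}

We need one inequality for $L$. It says that the variance above is at least that of a binomial distribution with $K$ trials and the same mean.

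\begin{lemma} \label{lem:curvature}
For $0 < y < K$, we have $L''(y) \geq -\dfrac{1}{y(1 - y/K)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:L-derivatives}, it suffices to show that $z\mu' \geq \mu - \mu^2/K$. Since $z\mu' = \mu - \mu^2 + z^2B''/B$, this is equivalent to $KBB'' \geq (K-1)(B')^2$.

Put $w_i := b_i z^i$ and $r_i := (i+1)b_{i+1}/b_i$, with $r_m := 0$. Then $\sum_j r_j w_j = B'$ and $\sum_j j r_j w_j = zB''$, so
\begin{align*}
z\big(KBB'' - (K-1)(B')^2\big) &= zB''\,(KB - zB') - B'\,\big((K-1)zB' - z^2B''\big) \\
&= \sum_{i, j} (j - i)(K - i)\, r_j\, w_i w_j \\
&= \sum_{i < j} (j - i)\big[(K - i) r_j - (K - j) r_i\big] w_i w_j.
\end{align*}
If $j \geq K$, the bracket is nonnegative because $K - i \geq 0 \geq K - j$. If $j < K$, then $r_i = \Delta - i$ and $r_j = \Delta - j$, and the bracket equals $(\Delta - K)(j - i) > 0$.
\end{proof}

\section{Stable Patterns}

Call a vertex \emph{tied} in a pattern $(S, X)$ if exactly $m$ of its half-edges belong to $X$. We say that the pattern is \emph{stable} if the following conditions hold.
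\begin{enumerate}
\item[(i)] Every vertex has at most $m$ half-edges in $X$.
\item[(ii)] If $|S| < \lfloor n/2 \rfloor$, then every tied vertex lies in $S$.
\item[(iii)] There are $u \in \{0, \dots, n\}$ and $R \subseteq [n]$ with $|R| \leq m$ such that a tied vertex lies in $S$ if and only if it lies in $[u] \setminus R$.
\end{enumerate}

\subsection{Finding a Stable Pattern}

The next lemma is a deterministic version of the local improvement and tie-breaking arguments of~\cite{Man26}.

\begin{lemma} \label{lem:exists}
If $0 < \nu < 2$ and $\iota(G) < \nu$, then a stable $(k, c)$-pattern with $1 \leq k \leq n/2$ and $c < \nu k$ occurs in $G$.
\end{lemma}

\begin{proof}
Define the \emph{cost} of $S \subseteq [n]$ to be $e(S) - \nu \min\{|S|, n - |S|\}$. Its minimum is negative, and it is unchanged by complementation. Among the sets of minimum cost with $|S| \leq n/2$, choose one for which $\sum_{v \in S} v$ is smallest. Then $S \neq \emptyset$ and $e(S) < \nu|S|$. Let $X$ be the set of half-edges of the edges leaving $S$.

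Moving a vertex with $j$ half-edges in $X$ to the other side increases $e(S)$ by at most $\Delta - 2j$. If $j > m$, the move lowers the cost by at least $2 - \nu > 0$. This proves (i). If $|S| < \lfloor n/2 \rfloor$, adding a tied vertex to $S$ lowers the cost by at least $\nu$. This proves (ii).

For (iii), take $u = 0$ and $R = \emptyset$ if $S$ has no tied vertex. Otherwise, let $u$ be the largest tied vertex in $S$, and let $R$ be the set of its neighbors outside $S$, so that $|R| \leq m$. Every tied vertex of $S$ lies in $[u] \setminus R$. Suppose that a tied vertex $v \notin S$ also lies there. Then $v < u$, and $v$ is not adjacent to $u$. Exchanging $u$ and $v$ therefore keeps $|S|$ fixed, does not increase $e(S)$, and lowers the sum of the labels in $S$. This contradicts the choice of $S$.
\end{proof}

\subsection{Counting Stable Patterns}

\begin{lemma} \label{lem:count}
For $1 \leq k \leq n/2$ and $c < mk$, there are at most $O(k^{m+2}) \cdot e^{n(h(\alpha) + L(2\gamma))}$ stable $(k, c)$-patterns.
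\end{lemma}

\begin{proof}
Fix $z > 0$, and let $W$ be the sum of $z^{|X|}$ over all stable patterns with $|S| = k$. Write $B = B(z)$ and $t = b_m z^m$. At a single vertex, the sets of fewer than $m$ half-edges have total weight $B - t$, and the sets of exactly $m$ half-edges have total weight $2t$.

If $k < \lfloor n/2 \rfloor$, then (i) and (ii) give
\[
W \leq \binom{n}{k} (B + t)^k (B - t)^{n-k} = \binom{n}{k} (B^2 - t^2)^k (B - t)^{n - 2k} \leq \binom{n}{k} B^n.
\]
If $k = \lfloor n/2 \rfloor$, fix one of the at most $(n+1)^{m+1}$ pairs $(u, R)$ in (iii), and ignore the constraint on $|S|$. A vertex that is not tied may lie on either side, whereas the side of a tied vertex is determined. So each vertex contributes $2(B - t) + 2t = 2B$, and
\[
W \leq (n+1)^{m+1} (2B)^n \leq (n+1)^{m+2} \binom{n}{k} B^n.
\]
In both cases $W \leq O(k^{m+2}) \cdot e^{n h(\alpha)} B^n$. Each stable $(k, c)$-pattern contributes $z^{2c}$ to $W$. Dividing by $z^{2c}$ and taking the infimum over $z$ proves the lemma.
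\end{proof}

\section{Bounding the Exponent: Proof of \Cref{thm:main}}

By \Cref{tab:roots} and continuity, the equation $H_\Delta(\nu/2) = 0$ has a root $\nu^*$ in the interval $(\nu^-, \nu^+)$. We will see that it is the smallest positive root, so $\nu^* = \nu^*_\Delta$. The only numerical fact the argument needs is that $\nu^*$ is at most the entry in the last column, or equivalently
\begin{equation} \label{eq:condition}
\frac{2\nu^*}{K} \leq a, \qquad \text{where } a := 1 + \frac{\nu^*}{\Delta}.
\end{equation}
The entries in that column also show that $\nu^* < \min\{2, K\}$, and hence $a < 2$.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Delta$ & $\nu^-$ & $H_\Delta(\nu^-/2)$ & $\nu^+$ & $H_\Delta(\nu^+/2)$ & $K\Delta/(2\Delta - K)$ \\
\hline
4 & 0.4894 & $-6 \cdot 10^{-5}$ & 0.4895 & $2 \cdot 10^{-5}$ & $4/7$ \\
6 & 1.1205 & $-4 \cdot 10^{-6}$ & 1.1206 & $5 \cdot 10^{-5}$ & $6/5$ \\
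8 & 1.8130 & $-3 \cdot 10^{-5}$ & 1.8131 & $1 \cdot 10^{-5}$ & $24/13$ \\
\hline
\end{tabular}
\caption{Values of~\eqref{eq:H}, to one significant digit. The minimizing $z$ in the definition of $L$ is close to $0.173$, $0.268$ and $0.333$ in the three rows. The resulting digits of $\nu^*_\Delta$ agree with~\cite{Man26}.}
\label{tab:roots}
\end{table}

On the triangle $0 \leq \alpha \leq 1/2$, $0 \leq \gamma \leq \nu^*\alpha$, define the continuous function
\[
f(\alpha, \gamma) := h(\alpha) + L(2\gamma) - m \cdot h(\alpha - s,\, s,\, s,\, 1 - \alpha - s), \qquad s = \gamma/\Delta.
\]
By \Cref{lem:prob,lem:count}, the expected number of stable $(k, c)$-patterns occurring in $G$ is $O(k^{m+3}) \cdot e^{n f(\alpha, \gamma)}$. Direct substitution gives $f(0, 0) = 0$ and $f(1/2, \gamma) = H_\Delta(\gamma)$.

\subsection{The Line $\gamma = \nu^*\alpha$}

\begin{lemma} \label{lem:line}
For $0 \leq \beta \leq 1/2$, we have $f(\beta, \nu^*\beta) \leq 0$.
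\end{lemma}

\begin{proof}
Let $g(\beta) := f(\beta, \nu^*\beta)$. Since $g(0) = 0$ and $g(1/2) = H_\Delta(\nu^*/2) = 0$, it suffices to show that $g$ is convex. On this line, the first three entries of $(\beta - s, s, s, 1 - \beta - s)$ are fixed multiples of $\beta$, and their sum is $a\beta$. Therefore
\[
g(\beta) = h(\beta) + L(2\nu^*\beta) - m \cdot h(a\beta) + (\text{a linear function of } \beta).
\]
For $0 < \beta < 1/2$ and $0 < \lambda < 2$, put
\[
\omega(\lambda) := -\frac{d^2}{d\beta^2}\, h(\lambda\beta) = \frac{\lambda}{\beta(1 - \lambda\beta)}.
\]
This is increasing in $\lambda$. By \Cref{lem:curvature}, the second derivative of $L(2\nu^*\beta)$ is at least $-K\omega(2\nu^*/K)$. Both $1$ and $2\nu^*/K$ are at most $a$, by~\eqref{eq:condition}. Hence
\[
g''(\beta) \geq m\,\omega(a) - \omega(1) - K\omega(2\nu^*/K) \geq (m - 1 - K)\,\omega(a) = 0. \qedhere
\]
\end{proof}

\subsection{Below the Line}

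For $s < \alpha \leq 1/2$, we have $\frac{1 - \alpha - s}{\alpha - s} \geq \frac{1 - \alpha}{\alpha} \geq \frac{1}{2\alpha} \geq 1$. As $m \geq 2$, it follows that
\[
\frac{\partial f}{\partial \alpha} = \ln\frac{1 - \alpha}{\alpha} - m \ln\frac{1 - \alpha - s}{\alpha - s} \leq \ln(2\alpha).
\]
Now let $0 < \rho < 1$, $0 < \alpha \leq 1/2$ and $0 \leq \gamma \leq \rho\nu^*\alpha$. Put $\beta := \gamma/\nu^* \leq \rho\alpha$. We have $f(\beta, \gamma) \leq 0$ by \Cref{lem:line}. Since $\ln(2x)$ is nonpositive and concave on $(0, 1/2]$,
\begin{equation} \label{eq:final}
f(\alpha, \gamma) \leq \int_\beta^\alpha \ln(2x)\,dx \leq \int_{\rho\alpha}^\alpha \ln(2x)\,dx \leq (1 - \rho)\,\alpha \ln\big((1 + \rho)\alpha\big).
\end{equation}
Taking $\alpha = 1/2$ shows that $H_\Delta(\gamma) < 0$ for all $0 \leq \gamma < \nu^*/2$. Thus $\nu^*$ is indeed the smallest positive root.

\begin{proof}[Proof of \Cref{thm:main}]
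Choose $\rho \in (0, 1)$ with $\nu < \rho\nu^*$. We apply \Cref{lem:exists} with $\rho\nu^*$ in place of $\nu$, and then the union bound and~\eqref{eq:final}:
\[
\Pr[\iota(G) \leq \nu] \leq \sum_{1 \leq k \leq n/2} \; \sum_{0 \leq c < \rho\nu^* k} O(k^{m+3}) \cdot e^{n f(k/n,\, c/n)} \leq \sum_{1 \leq k \leq n/2} O(k^{m+4}) \Paren{\frac{(1 + \rho)k}{n}}^{(1 - \rho)k}.
\]
For each fixed $k$, the $k$-th term tends to $0$ as $n \to \infty$. It is also at most $O(k^{m+4}) \big(\frac{1 + \rho}{2}\big)^{(1 - \rho)k}$, which is independent of $n$ and summable over $k$. By dominated convergence, the sum tends to $0$.
\end{proof}

\section{Conclusion and Open Questions}

We have recovered the bounds of~\cite{Man26} from one count and one convexity argument. The restriction to $\Delta \leq 8$ matters in two places: \Cref{lem:exists} needs $\nu < 2$, and \Cref{lem:line} needs~\eqref{eq:condition}. \Cref{lem:prob,lem:curvature,lem:count} hold for every even $\Delta \geq 4$. It would be interesting to find an equally short argument for larger degrees, where the expansion exceeds $2$ and a single-vertex move that shrinks the cut may no longer lower the cost.

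\begin{thebibliography}{Man26}

\bibitem[AL06]{AL06}
A.~Amit and N.~Linial.
\newblock Random lifts of graphs: edge expansion.
\newblock {\em Combinatorics, Probability and Computing}, 15:317--332, 2006.

\bibitem[Bol88]{Bol88}
B.~Bollob\'as.
\newblock The isoperimetric number of random regular graphs.
\newblock {\em European Journal of Combinatorics}, 9:241--244, 1988.

\bibitem[GL18]{GL18}
D.~Gamarnik and Q.~Li.
\newblock On the max-cut of sparse random graphs.
\newblock {\em Random Structures \& Algorithms}, 52:219--262, 2018.

\bibitem[Jaf26]{Jaf26}
A.~Jafari.
\newblock Circular flows and bisections of random regular graphs.
\newblock arXiv:2611.03763, 2026.

\bibitem[KW14]{KW14}
B.~Kolesnik and N.~Wormald.
\newblock Lower bounds for the isoperimetric numbers of random regular graphs.
\newblock {\em SIAM Journal on Discrete Mathematics}, 28:553--575, 2014.

\bibitem[Lam12]{Lam12}
M.~Lampis.
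\newblock Local improvement gives better expanders.
\newblock arXiv:1211.0524, 2012.

\bibitem[Man26]{Man26}
P.~Manurangsi.
\newblock On expansion of random regular graphs: improved lower bounds for small even degrees.
\newblock arXiv:2604.00488, 2026.

\end{thebibliography}

\end{document}
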